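\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spinc}{spin$^c$}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Log symplectic structures on four-manifolds]{On the existence of log symplectic structures on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed four-manifolds that carry a log symplectic structure with nonempty singular locus: the known
obstructions are the only ones. In the orientable case the condition is that the intersection form be indefinite, and we
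show that every such manifold is an achiral Lefschetz fibration over the sphere.
\end{abstract}

\maketitle

A Poisson bivector $\pi$ on a $2n$-dimensional manifold $M$ is \emph{log symplectic} when the section $\wedge^n\pi$ of
$\bigwedge^{2n}TM$ has only transverse zeros. These zeros form a hypersurface, the singular locus, and $\pi$ is called
\emph{bona fide} if this locus is nonempty. Below, manifolds are smooth and closed manifolds are connected.

Log symplectic structures were classified on compact oriented surfaces in \cite{Radko}, and their general theory was
developed in \cite{GMP}. M\u{a}rcu\c{t} and Osorno Torres \cite{MO} proved that on a closed log symplectic manifold
some class $a\in H^2(M;\R)$ has $a^{n-1}\neq0$. Cavalcanti \cite{Cav} showed that in the orientable bona fide case, for
$n>1$, there are classes $a,b\in H^2(M;\R)$ with $a^{n-1}b\neq0$ and $b^2=0$. Obstructions from characteristic classes
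were given by Klaasse \cite{Klaasse}. In the other direction, \cite{FMM} solves the existence problem for open orientable
manifolds and leaves the closed case open. For closed four-manifolds, the most general result known to us is in
\cite{Cav} (see also \cite{CK}): an achiral Lefschetz fibration with homologically essential fibres yields a log
symplectic structure. By a theorem of Etnyre and Fuller \cite{EF}, this applies to $M\#(S^2\times S^2)$ and
$M\#\C P^2\#\overline{\C P}{}^2$ whenever $M$ is simply connected.

We show that in dimension four the obstructions are complete. No connected sum is needed, and the fundamental group is
arbitrary. For example, every closed orientable hyperbolic four-manifold with $b_2>0$ is log symplectic. By the
construction that motivated \cite{MO}, it follows that $M\times S^1$ has a regular Poisson structure of corank one
whenever $M$ satisfies the conditions below.

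\begin{theorem}\label{main}
Let $M$ be a closed four-manifold.
\begin{enumerate}
\item[(a)] If $M$ is orientable, it has a bona fide log symplectic structure if and only if its intersection form is
indefinite.
\item[(b)] If $M$ is not orientable, it has a log symplectic structure if and only if $H^2(M;\R)\neq0$ and $w_2(M)$ is
the reduction of an integral class.
\end{enumerate}
\end{theorem}

Part (a) comes from the following statement, in which an indefinite form is also clearly necessary.

\begin{theorem}\label{alf}
Let $M$ be a closed oriented four-manifold, and let $b\in H_2(M;\Z)$ be a class of infinite order with $b\cdot b=0$. Then
$M$ has an achiral Lefschetz fibration over $S^2$ whose fibres are connected and represent a positive multiple of $b$.
\end{theorem}

Following \cite{EF} and Gay and Kirby \cite{GK}, we cut $M$ in two and use the theorems of Eliashberg and Giroux to match
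open books on the common boundary. This required a surgery in \cite{EF} and circles of fold singularities in \cite{GK}.
We avoid both by making \emph{each} half concave, one around a surface of positive square and the other around a surface
of negative square. There are two new steps. The first is that a concave pencil can absorb any stabilization of its
boundary if its degree is raised (Lemmas \ref{cable} and \ref{disc}). This is modelled on degree doubling for Lefschetz
pencils \cite{Smith,AK}, and Lemma \ref{cable} is close to the computations of monodromies of cables in \cite{BEV}. The
second is that two concave pencils can be glued so that their base points cancel (Lemma \ref{glue}).

\medskip

We begin with conventions and the results that we quote. An \emph{open book} on a closed oriented three-manifold $Y$ is a
map $f:Y\to\C$ such that $0$ is a regular value, the binding $B=f^{-1}(0)$ is nonempty, and $\arg f$ is a submersion on
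$Y\setminus B$. Near each component of $B$ we use positive coordinates $(t,z)\in\R/2\pi\Z\times\C$ in which $f=z$. The
product structure on the region between two pages is unique up to isotopy \cite{Wald}, so one embedded page determines
$f$ up to isotopy. A positive or negative \emph{stabilization} plumbs a Hopf band along an arc in a page, and alters $f$
only near that arc. We write $f\le f'$ if $f'$ is isotopic to the result of a sequence of positive stabilizations of
$f$. The \emph{plane field} of $f$ is the homotopy class of the planes normal to any vector field that is positively
transverse to the pages and positively tangent to $B$.

A \emph{fibration} will mean an achiral Lefschetz fibration of a compact oriented four-manifold: its critical points are
modelled on $z_1z_2$ in charts of either orientation. A \emph{pencil} has in addition base points modelled on $z_1/z_2$,
always in positively oriented charts. Their number is thus the self-intersection of the fibre. The unit disc is
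$D\subset S^2=\C\cup\{\infty\}$. Throughout, $\beta$ is a cut-off function equal to $1$ near $0$, and $\eps>0$ is small.

\begin{enumerate}
\item[(A)] Every open book supports a contact structure, which is unique up to isotopy and represents its plane field.
Every contact structure arises in this way. Two open books $f_1,f_2$ support isotopic structures if and only if
$f_1,f_2\le f$ for some $f$ (\cite{Giroux}; see \cite{BHH,LV} for proofs). After positive stabilizations, a given
Legendrian link lies on a page, with page framing equal to contact framing. Composing the monodromy with right-handed
Dehn twists along this link corresponds to Legendrian surgery \cite{Etnyre}.

\item[(B)] Each homotopy class of oriented plane fields contains exactly one overtwisted contact structure up to isotopy
\cite{Eli}. Modification in a ball defines an action $\zeta\mapsto\zeta+k$ of $\Z$ on these homotopy classes, whose
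orbits correspond to the \spinc\ structures. With a suitable choice of sign, a negative stabilization changes the plane
field from $\zeta$ to $\zeta+1$, and the result supports an overtwisted structure \cite{GG}. A half Lutz twist along a
transverse link changes the \spinc\ structure by the Poincar\'e dual of the link, up to a universal sign \cite{Geiges}.

\item[(C)] Every open book is the boundary of a fibration $W\to D$. Attaching a $2$-handle along a curve in a page, with
framing $\mp1$ relative to the page, extends $W$ to a fibration $W'$ over a larger disc and composes the monodromy with a
right- or left-handed Dehn twist. A stabilization of either sign is realized by adding a $1$-handle to the fibres and a
cancelling $2$-handle of this kind; then $W'\setminus W$ is a collar \cite{GS,EF,GK}.
\end{enumerate}

\begin{definition*}
Let $K$ be a compact oriented four-manifold with $\partial K=-Y$, let $f$ be an open book on $Y$, and let $W\to D$ be a
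fibration with boundary $f$. We say that $K$ \emph{caps} $f$ if this fibration extends to a pencil on $W\cup_YK$ with
connected fibres, such that $K$ contains no critical point over $D$. Let $A\in H_2(K;\Z)$ have positive square. We say
that $f$ is \emph{$A$-capped} by $K$ if, for every sufficiently large power $m$ of two, there is such a pencil whose fibre
over $\infty$ represents $mA$. A contact structure is $A$-capped if all its supporting open books are.
\end{definition*}

The restriction of the pencil to $K$ is concave in the sense of \cite{GK}. It can be glued to any fibration with boundary
$f$, so the choice of $W$ is irrelevant.

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(i)] If a positive or negative stabilization of $f$ is $A$-capped by $K$, then so is $f$.
\item[(ii)] Let $(Y',\xi')$ be obtained from $(Y,\xi)$ by Legendrian surgery, with trace $E$. If $\xi'$ is $A$-capped by
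$K$, then $\xi$ is $A$-capped by $E\cup K$.
\item[(iii)] If an overtwisted structure $\xi$ is $A$-capped by $K$, then so is every open book with plane field $\xi-k$,
for $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset W'$ be as in (C). A pencil on $W'\cup K$ that extends the fibration of $W'$ also extends that of $W$. So if
$K$ caps the boundary of $W'$, then $\overline{W'\setminus W}\cup K$ caps the boundary of $W$, with the same fibre over
$\infty$. This proves (i). For (ii), stabilize a given open book supporting $\xi$ until the surgery link lies on a page,
take $W'=W\cup E$, and then use (i). For (iii), note that after $k$ negative stabilizations the open book supports $\xi$,
by (B).
\end{proof}

Let $f$ be an open book with page $P$ and binding components $B_j$, and let $d_j\geq1$ be integers with sum $q\geq2$. The
corresponding \emph{cable} of $f$ is the open book equal to $f^2$ away from the binding, and to
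\[
z^2+\eps\beta(|z|)e^{id_jt}
\]
near $B_j$.

\begin{lemma}\label{cable}
\begin{enumerate}
\item[(i)] The manifold $V=P\times D$ has a fibration over a disc whose boundary is the cable of the trivial open book $z$
on $\partial V$.
\item[(ii)] Suppose that all $d_j$ equal $d\geq4$. If $f'$ is obtained from $f$ by one positive stabilization, along any
arc, then the cable $f''$ of $f$ satisfies $f'\le f''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A connected oriented surface with boundary is a simple branched cover of $D$ with any prescribed positive degrees on
the boundary circles, provided that they add up to at least $2$. Indeed, one writes a permutation of this cycle type as a
product of the required number of transpositions generating a transitive group. Choose such a cover $g:P\to D$, with
$g=e^{id_jt}$ on $B_j$ and with distinct critical values $v_1,\dots,v_r$. Fix $\max|v_i|<\rho_0<\rho<1$, and put
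\[
h=z^2+\eps g:V\to\C,\qquad V_0=\{|h|\le\eps\rho\}.
\]
Then $h$ is a Lefschetz fibration on $V_0$. On $\{|h|\geq\eps\rho\}$ consider the vector field $\dot z=h/2z$, defined where
$|g|<\rho$, and the vector field $\dot z=z/2$, $\dot g=g$, defined where $|g|>\rho_0$. Both satisfy $\dot h=h$. Patching
them gives a vector field that points out of $V$. Its flow identifies $V_0$ with $V$, and the boundary open book of $V_0$
with $h|_{\partial V}$. For small $\eps$, the latter is isotopic to the cable of $z$.

(ii) The fibre $R=h^{-1}(\eps\rho)$ is the double cover of $P$ branched over the $q$ points $g^{-1}(\rho)$. It is trivial
over the complement of $g^{-1}([\rho,1])$. Let $P_+$ and $P_-$ be its two sheets over $P_0=\{|g|\le\rho_0\}$; the flow
carries them into two opposite pages of the trivial open book. Join the $v_i$ to $\rho$ by paths $\lambda_i$, and prolong
these beyond $v_i$ by paths $\delta_i$ that end on $\partial D$. We take the prolonged paths and the segment $[\rho,1]$ to
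be disjoint except at $\rho$. Let $\ell_i$ and $\alpha_i$ be the components of $g^{-1}(\lambda_i)$ and
$g^{-1}(\delta_i)$ through the $i$-th critical point of $g$. The vanishing cycles of $h$ are the preimages $c_i\subset R$
of the arcs $\ell_i$.

We may assume that the monodromy $\phi$ of $f$ is supported in $P_0$. The open book $f$ is obtained from the trivial one
by cutting along a page and regluing by $\phi$. Hence its cable has page $R$, and its monodromy is the product of the
right-handed Dehn twists along the $c_i$ and of $\phi$ acting on $P_+$.

Lift each $\alpha_i$ to the sheet containing $P_-$. This lift misses $P_+$, meets $c_i$ once, and misses the other $c_j$.
Cutting $R$ along it is therefore a destabilization, which deletes the twist along $c_i$, and these cuts can be made in
any order. The $\alpha_i$ cut $P$ into $q$ discs, each containing one branch point. So after all the cuts we are left with
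a surface isotopic to $P_+$, that is, with a page of $f$. If we omit the cut along $\alpha_1$, we are left with the
positive stabilization of $f$ along $\ell_1$.

It remains to choose $g$ so that $\ell_1$, prolonged to $\partial P$, is isotopic to a given arc $\ell$. Cut $P$ along
$\ell$. If the ends of $\ell$ lie on different boundary circles, these merge, and we assign degree $2d$ to the new circle.
Otherwise one circle splits in two, and we assign degrees $2$ and $d-2$ to the new circles. Assign degree $d$ to all other
circles, and choose a simple branched cover with these degrees on each component. Regluing along $\ell$ amounts to
enlarging the base by a half-disc with one new critical value $v_1$. Its monodromy transposes two sheets, which in the
first case we take to be opposite in the $2d$-cycle. All boundary degrees are now $d$, and $\ell$ lies over the path from
$v_1$ to the boundary through the new half-disc.
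\end{proof}

Let $N$ be the unit disc bundle of a Hermitian line bundle of degree $e>0$ over a closed oriented surface $\Sigma$. The
horizontal planes of a connection with positive curvature form a contact structure $\xi_N$ on $Y=-\partial N$. Its Reeb
flow is the action $s\mapsto e^{-i\theta}s$ on unit vectors.

\begin{lemma}\label{disc}
The contact structure $\xi_N$ is $[\Sigma]$-capped by $N$.
\end{lemma}

\begin{proof}
Let $m\geq2$, and let $a$ be a section of the $m$-th power of the line bundle, all of whose zeros are transverse and
positive. The function $f=a/s^m$ is defined on nonzero vectors $s$ and has weight $m$ for the Reeb flow. So it restricts
to an open book on $Y$ that supports $\xi_N$. Near the binding, choose the coordinate $t$ so that the flow is
$(t,z)\mapsto(t+\theta,e^{im\theta}z)$. The cable of $f$ with all $d_j=2m$ then has weight $2m$, and is again of the form
above. Repeated cabling gives a sequence $f_2\le f_4\le f_8\le\cdots$ of such open books.

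We claim that every open book supporting $\xi_N$ is $\le f_m$ for all large $m$. By (A), it suffices to prove this for the
iterated positive stabilizations of $f_2$, which we do by induction. Suppose that $f'\le f_m$ and that $f''$ is obtained
from $f'$ by one positive stabilization. Stabilizations along arcs in different pages have disjoint supports, so they
commute. Hence $f''\le f'''$, where $f'''$ is obtained from $f_m$ by one positive stabilization. Lemma \ref{cable}(ii)
gives $f'''\le f_{2m}$, and the claim follows.

By Lemma \ref{formal}(i), it remains to cap $f=a/s^m$ with fibre class $m[\Sigma]$. For small $\rho$, the subset
$K=\{|s|\le1\}\cup\{|f|\geq\rho\}$ of the line bundle is fibrewise star-shaped, and so is a copy of $N$. Its complement is
mapped by the submersion $f$ to the disc of radius $\rho$, and near $\partial K$ it looks like a collar of the boundary of
a fibration with open book $f$. So any such fibration can be glued to $K$ in place of this complement.

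Choose a simple branched cover $g:\Sigma\to S^2$ whose zeros are simple and whose poles are the $me\geq2$ zeros of $a$. We
can arrange that $g=1/a$ in a local trivialization near each pole, so that $ga$ is a smooth section. On $K$ replace $f$ by
\[
\frac{a}{s^m+\eps\beta(|s|)\,ga},
\]
where $\beta$ vanishes near $|s|=1$ and beyond. Where $\beta\neq1$ this is a small perturbation of a submersion. Where
$\beta=1$, the numerator and denominator vanish simultaneously at $m^2e$ points. They form positive coordinates there, so
these are base points. At the other zeros of $a$ the map is a submersion. Where $a\neq0$ its reciprocal is
$s^m/a+\eps g$, which is singular only where $s=0$ and $dg=0$. Near such a point it has the form
$u^m+w^2+\mathrm{const}$ in suitable complex coordinates, and a local perturbation splits the singularity into $m-1$
Lefschetz critical points. The critical values are near $\infty$. The fibre over $\infty$ is $\{s^m=-\eps ga\}$, a
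connected branched cover of $\Sigma$ that represents $m[\Sigma]$.
\end{proof}

\begin{lemma}\label{handles}
Let $K$ be an oriented four-manifold obtained from $N$ by attaching handles of index $1$ and $2$. Let $\s$ be a \spinc\
structure on $K$, and let $\zeta$ be a plane field on $Y=-\partial K$ that induces $\s|_Y$. If $k$ is large enough, then
every open book with plane field $\zeta-k$ is $[\Sigma]$-capped by $K$.
\end{lemma}

\begin{proof}
Let $K_0$ be the union of $N$ and the $1$-handles, let $r$ be their number, and put $Y_0=-\partial K_0$. By adding
cancelling pairs of $1$- and $2$-handles, we can arrange that $r\geq1$ and
\begin{equation}\label{cong}
\chi(\Sigma)-2r+e\equiv\langle c_1(\s),[\Sigma]\rangle \pmod{2e},
\end{equation}
since both sides have the parity of $e$.

The union of $\Sigma\times[0,1]$ and $r$ three-dimensional $1$-handles, turned upside down, is the union of
$\Sigma'\times[0,1]$ and $r$ three-dimensional $2$-handles. Here $\chi(\Sigma')=\chi(\Sigma)-2r$, and the attaching curves
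are independent in $H_1(\Sigma')$. Multiply by an interval, and twist the bundle over a disc away from the handles. This
shows that $K_0$ is obtained from the disc bundle $N'$ of degree $e$ over $\Sigma'$ by attaching $2$-handles along lifts
$L_i$ of these curves, framed by the direction of the circle fibres. Moreover $[\Sigma']=[\Sigma]$. As the curves are
independent, we can add a closed $1$-form to the connection on $N'$ to make the $L_i$ horizontal. They are then
Legendrian, and the handle framing is the contact framing.

Stabilize each Legendrian knot $L_i$ once and perform contact $(+1)$-surgery on the resulting link. This has the required
framing, so it gives a contact structure $\xi_0$ on $Y_0$. It is overtwisted: a Legendrian push-off of $L_i$, on the
boundary of a standard neighbourhood containing the stabilized knot, now bounds a disc that induces its contact framing.
Legendrian surgery on the dual link recovers $\xi_{N'}$, and the union of its trace with $N'$ is $K_0$. By Lemmas
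\ref{disc} and \ref{formal}(ii), $\xi_0$ is $[\Sigma]$-capped by $K_0$.

The almost complex structures of this trace and of $N'$ give a \spinc\ structure on $K_0$ that extends that of $\xi_0$.
Its Chern class takes the value $\chi(\Sigma')+e$ on $\Sigma$. Now $H^2(K_0;\Z)=\Z$, and the kernel of the restriction to
$Y_0$ is $e\Z$. So \eqref{cong} shows that $\xi_0$ induces $\s|_{Y_0}$.

Write $K=E\cup K_0$, where $E$ is the trace of a surgery on a framed link $L\subset Y$. Choose an overtwisted contact
structure $\eta$ on $Y$ and a Legendrian realization of $L$ for which this is Legendrian surgery; in an overtwisted
manifold every contact framing can be realized. Let $\eta_0$ be the resulting structure on $Y_0$. The \spinc\ structures
of $\eta$ and $\eta_0$ are the restrictions of one on $E$, which differs from $\s|_E$ by a class in $H^2(E;\Z)$. The
cobordism $E$ is the union of four-balls and the product of the exterior of $L$ with $[0,1]$. Hence this class is dual to
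$T\times[0,1]$ for a link $T$ in the exterior of $L$. After a half Lutz twist along $T$, suitably oriented, $\eta$ and
$\eta_0$ induce $\s|_Y$ and $\s|_{Y_0}$.

A connected sum with an overtwisted sphere, away from $L$, shifts the homotopy classes of $\eta$ and $\eta_0$ by the same
arbitrary integer. So for every large $k$ we can arrange that $\eta$ is overtwisted and homotopic to $\zeta-k+1$, while
$\eta_0$ is homotopic to $\xi_0-k'$ with $k'\geq1$. By Lemma \ref{formal}(iii), $\eta_0$ is $[\Sigma]$-capped by $K_0$. By
(ii), $\eta$ is $[\Sigma]$-capped by $K$. A second use of (iii) finishes the proof.
\end{proof}

We now glue two caps. A bar over a manifold denotes the opposite orientation.

\begin{lemma}\label{glue}
Let $f$ be an open book on $Y$ supporting $\xi$, and let $m$ be a sufficiently large power of two.
\begin{enumerate}
\item[(i)] Suppose that $\xi$ is $A_1$-capped by $K_1$ and $A_2$-capped by $K_2$, where $A_1\cdot A_1=A_2\cdot A_2$. Then
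$X=K_1\cup_Y\overline{K_2}$ has a fibration $\Phi:X\to S^2$ with connected fibres in the class $m(A_1+A_2)$.
\item[(ii)] Suppose that $\xi$ is $A$-capped by $K$, and that $f\circ\iota=-f$ for a free orientation-preserving
involution $\iota$ of $Y$. Let $X=K\cup_\iota\overline K$, and let $\gamma$ be the free involution of $X$ that exchanges
the two copies of $K$. Then $X$ has a fibration $\Phi:X\to S^2$ with connected fibres in the class $m(A+\gamma_*A)$, such
that $\Phi\circ\gamma=\overline\Phi$ and no critical value lies in $\R\cup\{\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i), and then explain how to make the construction symmetric.

Let $\Phi_1,\Phi_2$ be the pencils on $K_1,K_2$. Each has $q=m^2A_1\cdot A_1$ base points. Remove small balls around
these. The new boundary spheres are mapped to $S^2$ by the Hopf map. The part of $K_i$ over $D$ becomes a trivial bundle
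$C_i\times D$, where $\partial C_i$ consists of the binding $B$ and $q$ further circles. We may assume that $C_i$ is
connected. To achieve this, stabilize $f$ positively along arcs joining different binding components until the binding is
connected, cap the result, and destabilize as in Lemma \ref{formal}(i).

Choose integers $d_j\geq1$ with sum $q$, one for each component $B_j$. Let $t_1,\dots,t_q\in B$ be the points where
$e^{id_jt}=-1$. Let $Y^\circ$ be the complement in $Y$ of disjoint balls $b_l$ around the points $t_l$. We build $X$ from
an outer and an inner piece.

\emph{The outer piece.} Glue the $l$-th sphere of $K_1$ to the $l$-th sphere of $K_2$ by
$(z_1,z_2)\mapsto(-\bar z_1,\bar z_2)$. This map preserves the orientation of $S^3$, so the result is oriented by $K_1$ and
$\overline{K_2}$. The maps $\Phi_1$ and $-\overline{\Phi_2}$ fit together to a map $\Phi$ without base points. Its fibre
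over $\infty$ consists of the oriented fibres of $\Phi_1$ and $\Phi_2$, joined by $q$ tubes. Over $D$ it is a trivial
bundle with fibre $C_1\cup C_2$. In this surface choose $q$ disjoint strips, the $l$-th running from $t_l\in\partial C_1$
once across the $l$-th circle to $t_l\in\partial C_2$. Remove their products with $D$, and call the result $X_0$.

In $K_i$, a ball around a base point together with half of a thickened strip is a four-ball that meets $\partial K_i$ in
$b_l$. Removing it does not change $K_i$. Hence $X_0$ is $K_1\sqcup\overline{K_2}$ with $q$ handles of index $1$, each
joining the two copies of some $b_l$. Its boundary consists of two ends $Y^\circ\times\{\pm1\}$ and $q$ tubes
$S^2\times[-1,1]$. On this boundary $\Phi$ is an open book. Call the pages over the positive and negative real axes the
\emph{real pages}. They have the following property.
\begin{enumerate}
\item[$(*)$] On the end $Y^\circ\times\{1\}$, the two real pages and the two regions between them are those of $f$. On the
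end $Y^\circ\times\{-1\}$ they are those of $-\bar f$. In the tubes, the union of the real pages meets each level sphere in
a circle, and the binding meets this circle in two points.
\end{enumerate}
Any fibration over $D$ with this boundary open book completes $\Phi$ to a fibration of a closed manifold over $S^2$.

\emph{The inner piece.} Identify $H=\{\im f\geq0\}\subset Y$ with $P\times[-1,1]$, with coordinate $x$ on the interval, so
that $B=\partial P\times\{0\}$ and $f$ has the sign of $x$ on $\partial H$. Then $Y$ is the union of two copies of $H$. The
gluing map $\kappa$ of $\partial H$ is given by the monodromy on $P\times\{1\}$ and is the identity elsewhere. Put
$V=H\times[-1,1]$, with coordinate $y$ on the last factor, and put $z=x+iy$. Up to rounding corners, $V=P\times D$. By Lemma
\ref{cable}(i), $V$ has a fibration whose boundary open book is
\[
h=z^2+\eps\beta(|z|)e^{id_jt},
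\]
the second term being present only near $B\times\{0\}$. The subset $U=\{\re h\geq0\}$ of $\partial V$ is the region
\[
y^2\le x^2+\eps\beta(|z|)\cos d_jt
\]
in $\partial H\times[-1,1]$. It is a regular neighbourhood of $S^\circ\times\{0\}$, where $S^\circ$ is $\partial H$ with an
open disc around each $t_l$ removed. The map $\kappa\times\mathrm{id}$ preserves $U$ and $h$. Use it to glue two copies of
$V$ along $U$. Stretching $U$ to $S^\circ\times[-1,1]$ identifies the result with
\[
Q=Y^\circ\times[-1,1].
\]
On the other hand, $U$ is the union of half of the pages of $h$. So we may regard $V$ as fibred over the upper half of $D$,
with $U$ lying over the diameter and with $-ih$ as the open book on the rest of $\partial V$. Map the second copy of $V$ to
the lower half of $D$ by the conjugate map. This makes $Q$ a fibration over $D$.

We check $(*)$ for $\partial Q$. The real pages form the surface $\partial U$, and the binding is the curve
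$z^2=-\eps e^{id_jt}$. For $|y|\le\sqrt\eps/2$, each level of $\partial U$ consists of $q$ circles, one around each $t_l$.
The binding meets each circle in the two points with $x^2=\eps-y^2$. This part of $\partial U$ lies in the tubes. The two
remaining parts are copies of $S^\circ$, one in each end. On each of them the binding consists of graphs over the
$t$-intervals between consecutive points $t_l$, so it can be straightened to $B\cap S^\circ$. Finally, $-ih$ is positive
where $x=y=1$ and where $x=y=-1$, and has nonnegative imaginary part on the first copy of $V$. This agrees with $f$ on the
upper end and with $-\bar f$ on the lower end.

\emph{Gluing.} Consider the configurations in $S^2$ formed by a circle with two marked points, with labels on the two arcs
and on the two complementary discs. Orientation-preserving diffeomorphisms act transitively on them, with connected
stabilizer. By $(*)$, there is therefore a diffeomorphism $\partial Q\to\partial X_0$ that is the identity on the ends,
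preserves the levels of the tubes, and matches the real pages. After an isotopy fixing these pages, it matches the open
books. So $X_0\cup Q$ has a fibration over $S^2$. Both this manifold and $X$ are obtained from
$K_1\cup(Y^\circ\times[-1,1])\cup\overline{K_2}$ by gluing in $q$ four-balls. By Cerf's theorem \cite{Cerf} they are
diffeomorphic relative to this common part. The fibre over $\infty$ is connected and represents $m(A_1+A_2)$.

\emph{The symmetric case.} For (ii), take $K_1=K_2=K$, with the second copy attached to $Y$ through $\iota$, and take
$\Phi_2=-\Phi_1$. Then $\Phi$ is $\Phi_1$ on the first copy and $\overline{\Phi_1}$ on the second. We perturb $\Phi_1$ so
that it has no critical value in $\R\cup\{\infty\}$. Choose coordinates in which $\iota(t,z)=(t+\pi,-z)$ near a component
of $B$ preserved by $\iota$, and $\iota(t,z)=(t,-z)$ between two components that are exchanged. Since $q$ is even and
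large, we can take $d_j$ even on the former components and equal on the latter. Then $e^{id_jt}$ is invariant, and $\iota$
permutes the $t_l$ freely. We choose the half-strips in $C_1$ and transport them to $C_2$ by $\gamma$. The glued spheres,
the tubes and the four-balls are permuted freely by $\gamma$, so the choices concerning them can be made for one member of
each pair and transported to the other.

On $Y\times[-1,1]$ we have $\gamma(p,y)=(\iota p,-y)$. We use this map to identify $V$ with the other half
$\iota H\times[-1,1]$. The gluing map of $U$ is then $\gamma$ itself. It sends $z$ to $-z$, and so it preserves $h$. Thus
the fibration of $Q$ also satisfies $\Phi\circ\gamma=\overline\Phi$, and has no real critical value. The binding is
straightened on the upper end, and the final isotopy is chosen on the half $\{\im\Phi\geq0\}$; both are extended by
$\gamma$.
\end{proof}

The first assertion of the next lemma is Cavalcanti's theorem \cite{Cav}. We recall the argument in order to obtain the
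second.

\begin{lemma}\label{form}
Let $\Phi:X\to S^2$ be a fibration of a closed oriented four-manifold, whose fibres are connected and nonzero in
$H_2(X;\R)$. Then $X$ has a bona fide log symplectic structure. In the situation of Lemma \ref{glue}(ii), it can be taken
to be $\gamma$-invariant.
\end{lemma}

\begin{proof}
After a perturbation, symmetric in the second case, the critical values are distinct. At each critical point choose complex
coordinates that induce the given orientation of the fibres, and in which $\Phi$ is $z_1z_2$ for some local coordinate on
$S^2$. Call the critical value positive or negative according to the orientation of this last coordinate. The construction
of Thurston and Gompf (\cite[Theorem 10.2.18]{GS}, and \cite{Cav,CK} for the achiral case) gives a closed $2$-form $\eta$
that is positive on the fibres and K\"ahler in these coordinates near the critical points.

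Let $\sigma$ be the round area form on $S^2$. Choose a function $u$ on $S^2$, with nonempty and transverse zero set, that
has the sign of each critical value at that value. Put
\[
\omega=\Phi^*(\sigma/u)+\eps\eta .
\]
Near a critical point, $\omega$ is the sum of a nonnegative $(1,1)$-form and a K\"ahler form. Away from the critical points,
\[
(u\circ\Phi)\,\omega^2=2\eps\,\Phi^*\sigma\wedge\eta+\eps^2(u\circ\Phi)\,\eta^2
\]
is a volume form for small $\eps$. Hence $\omega^{-1}$ extends to a log symplectic structure with singular locus
$\{u\circ\Phi=0\}$.

In the symmetric case, $\gamma$ reverses the orientations of $X$ and of $S^2$. So it preserves the orientation of the
fibres, and it exchanges positive and negative critical values. Choose the coordinates symmetrically, replace $\eta$ by
$\eta+\gamma^*\eta$, and take $u$ odd under conjugation. Then $\omega$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{alf}]
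The conditions in Theorem \ref{main} are necessary. In (a) this is the result of \cite{Cav}, since a definite form has no
nonzero class of square zero. In (b), the theorem of \cite{MO} gives $H^2(M;\R)\neq0$. Moreover, the log tangent bundle
${}^bTM$ is symplectic, hence complex, and ${}^bTM\oplus\det TM\cong TM\oplus\R$ by \cite{Klaasse}. So $w_2(M)=w_2({}^bTM)$
is the reduction of $c_1({}^bTM)$.

Suppose now that $M$ is oriented, and let $b$ be as in Theorem \ref{alf}. Choose $a_0\in H_2(M;\Z)$ with $a_0\cdot b>0$, and
put
\[
a=2(a_0\cdot b)\,a_0-(a_0\cdot a_0)\,b,\qquad A_1=b+a,\qquad A_2=b-a .
\]
Then $a\cdot a=0$ and $a\cdot b>0$, so $A_1\cdot A_1=-A_2\cdot A_2>0$ and $A_1\cdot A_2=0$. Represent $A_1,A_2$ by connected
embedded surfaces $\Sigma_1,\Sigma_2$, and make these disjoint by tubing. The complement of their tubular neighbourhoods is
a connected cobordism, so it has an ordered handle decomposition with indices $1$, $2$ and $3$. Cutting between the
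$2$-handles and the $3$-handles gives $M=K_1\cup_Y\overline{K_2}$. Here each $K_i$ satisfies the hypothesis of Lemma
\ref{handles} with respect to $\Sigma_i$.

The manifold $M$ has a \spinc\ structure, and this gives \spinc\ structures on $K_1$ and $K_2$ with the same restriction to
$Y$. Let $\zeta$ be a plane field inducing this restriction, and let $f$ be an open book with plane field $\zeta-k$, for
$k$ large. By Lemma \ref{handles}, its contact structure is $A_i$-capped by $K_i$ for $i=1,2$. Lemma \ref{glue}(i) gives a
fibration of $M$ with fibre class $2mb$. This proves Theorem \ref{alf}. An indefinite unimodular form has a nonzero vector
of square zero \cite[Chapter V]{Serre}, so Theorem \ref{main}(a) follows from Lemma \ref{form}.

Finally, let $M$ be non-orientable and satisfy the conditions of (b). Let $X$ be its orientation cover, with deck
transformation $\gamma$. We shall write $X$ in the form required by Lemma \ref{glue}(ii).

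We first find a surface. Since $\gamma$ reverses orientation, its two eigenspaces in $H_2(X;\Q)$ are isotropic and dual to
each other. The invariant one is $H_2(M;\Q)\neq0$. Hence there is an integral class with positive square, and any such
class has nonzero invariant part. Represent it by a surface that is transverse to its image under $\gamma$. Take two
parallel copies, resolve their mutual intersections, and connect the result. This gives a connected surface
$\Sigma\subset X$, of class $A$ with $A\cdot A>0$, for which the number of points of $\Sigma\cap\gamma\Sigma$ is divisible
by four. Points $p$ and $\gamma p$ of this intersection have opposite signs. If there are any, choose a positive point $p$
and a negative point $p'\neq\gamma p$. Tube $\Sigma$ along an arc in $\gamma\Sigma$ that joins them and avoids the other
points. The arc is disjoint from its image under $\gamma$, so this removes $p,p',\gamma p,\gamma p'$ and creates no new
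intersections. Eventually $\Sigma\cap\gamma\Sigma=\emptyset$. We then regard $\Sigma$ as a surface in $M$ with an oriented
tubular neighbourhood $N$ of positive degree.

Next we cut $M$ open. Put $\Lambda=\det TM$, and choose a transverse section of $\Lambda$ that is positive on $N$. Its zero
set $Y_0$ is orientable, with normal bundle $\Lambda|_{Y_0}$. Changing the sign of the section near an arc in $M\setminus N$
with ends on $Y_0$ adds a tube to $Y_0$. In this way we make $Y_0$ connected; it does not separate, since $w_1(M)\neq0$.
Let $K$ be $M$ cut open along $Y_0$, oriented by the section. It is built from $N$ by handles of index $1$, $2$ and $3$.
Tubing $Y_0$ along the cocore of a $3$-handle removes that handle from $K$ and adds a $1$-handle, the inside of the tube.
So we may assume that there are no $3$-handles. Then $Y=-\partial K$ is connected. It double covers $Y_0$, with an
orientation-preserving deck transformation $\iota$, and $X=K\cup_\iota\overline K$.

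The oriented bundle $TM\oplus\Lambda$ has second Stiefel--Whitney class $w_2(M)+w_1(M)^2$. This has an integral lift, since
$w_1(M)^2$ always has one. So the bundle has a \spinc\ structure. Over $K$ it is $TK\oplus\R$, and over $Y_0$ it is
$TY_0\oplus(\Lambda\otimes\C)$. As $\Lambda$ becomes trivial on $Y$, we obtain a \spinc\ structure on $K$ whose restriction
to $Y$ is pulled back from $Y_0$. This restriction is therefore induced by the pullback $\zeta$ of a plane field $\zeta_0$
on $Y_0$. Choose an open book on $Y_0$ with plane field $\zeta_0-k$, for $k$ large. Its pullback $f_0$ to $Y$ has plane field
$\zeta-2k$.

It remains to replace $f_0$ by an open book $f$ with the same plane field and with $f\circ\iota=-f$. Choose $s:Y\to\C$ with
transverse zeros and with $s\circ\iota=-s$. By Alexander's theorem for open books \cite{Pav}, applied in $Y_0$, we may
assume that the oriented link $T=s^{-1}(0)$ misses the binding of $f_0$ and is positively transverse to its pages. Near the
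binding use coordinates $(t,z)$ pulled back from $Y_0$; we may assume that $s$ depends only on $t$ there. Choose a vector
field $v$ that is positively transverse to the pages of $f_0$, satisfies $v(s)=0$ near $T$, and generates the flow
$(t,z)\mapsto(t+\theta,e^{i\theta}z)$ near the binding. Then $v(\arg s)$ is bounded, and $v(\arg f_0)$ is bounded below by a
positive constant. For a large integer $\nu$, define
\[
f=f_0^\nu s\quad\text{away from the binding},\qquad
f=\bigl(z^\nu+\eps\beta(|z|)e^{i\nu t}\bigr)s\quad\text{near it}.
\]
The zeros of $f$ are transverse, and they are positively oriented orbits of $v$. Elsewhere $v(\arg f)>0$; near the old
binding it equals $\nu+v(\arg s)$. So $f$ is an open book with plane field $\zeta-2k$, and $f\circ\iota=-f$.

By Lemma \ref{handles}, the contact structure of $f$ is $A$-capped by $K$. Lemma \ref{glue}(ii) gives a symmetric fibration
of $X$, whose fibre class $m(A+\gamma_*A)$ is nonzero in $H_2(X;\R)$. By Lemma \ref{form}, $X$ has a $\gamma$-invariant log
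symplectic structure, and this descends to $M$.
\end{proof}

\begin{remark*}
Neither condition in Theorem \ref{main}(b) implies the other, as $\R P^4$ and $(\R P^2\times\R P^2)\#(S^2\times S^2)$ show.
Our method is restricted to dimension four, because Lemma \ref{glue} uses that the base locus of a pencil is finite. We do
not know whether a closed stably complex manifold of dimension $2n\geq6$ is bona fide log symplectic whenever it has
classes $a,b\in H^2(M;\Q)$ with $a^{n-1}b\neq0$ and $b^2=0$.
\end{remark*}

\end{document}
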